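# A short proof for locally private online change point detection

Claude

*Autonomous unpublished manuscript*

## Abstract

Berrett and Yu (2021) bound the false alarm probability and the detection delay of a CUSUM procedure that monitors a regression function through locally private data. This note gives a short proof of their theorem, in the same model and with the same delay bound. Every privatised coordinate is a bounded variable plus Laplace noise, so it can be compared directly with its mean. One Chernoff bound and one union bound then suffice, and the rest of the argument is deterministic. The printed statement needs corrections, chiefly to two numerical constants in the thresholds and to the noise scale in the signal-to-noise condition. Counterexamples show that these corrections cannot be avoided.

## 1 Introduction

An online change point procedure should raise an alarm soon after the distribution of a data stream changes, and should rarely raise one before. Under local differential privacy (LDP), it must do so from records that their owners have already randomised (e.g. Duchi et al., 2018).

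Berrett and Yu (2021) study this problem for nonparametric regression. The raw records are independent pairs $(X_i,Y_i)\in\mathbb R^d\times\mathbb R$, and the function

$$m_i(x)=\mathbb E(Y_i\mid X_i=x)$$

changes after an unknown time $\Delta$. Each record passes through an $\alpha$-LDP channel, meaning that altering the record changes the probability of any set of outputs by a factor of at most $e^\alpha$. As in their paper, $0<\alpha\le1$ throughout. Their main result, Theorem 1, controls the false alarms and the delay of a binned CUSUM procedure. That theorem is the subject of this note.

### 1.1 Summary of contributions and related literature

The first contribution is a simpler proof. The original argument compares the private regression estimator with a non-private one, and then compares the latter with the truth. This places the unobserved random cell counts in denominators. It calls for concentration of sums with a random number of terms, a binomial lower tail, a Laplace tail and a separate tail bound on the size of the private ratio. In all it draws on six lemmas (Lemmas 7 and 9–13 of the arXiv version). The estimation results of Berrett et al. (2021) and Györfi and Kroll (2022) also pass through a non-private estimator.

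The proof below never introduces that estimator or the cell counts. Berrett et al. (2021) observe that privacy noise dominates the variance of the cell averages. Consequently only a constant is lost by treating the raw contribution as an arbitrary bounded variable, and a single tail bound replaces the four above.

The second contribution is to correct the statement. Proposition 2 shows that the printed version is false, so that any proof requires such changes.

The individual tools are standard. The form of the thresholds, the union bound and the use of the split $s=\Delta$ follow Berrett and Yu (2021) and Yu et al. (2020), and Lemma 3 is a variant of the truncation estimate of Berrett and Yu. Lemma 4 adds Hoeffding's lemma to the Chernoff calculation in Lemma 1 of Berrett et al. (2021). The identity in (4) is the usual linearisation of a ratio estimator. Detection through simultaneous confidence bounds appears in Maillard (2019) and Shekhar and Ramdas (2023).

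Later work on locally private change points treats networks (Li et al., 2022) and parametric models (Yadav et al., 2026). I know of no other proof of the regression theorem.

## 2 Methodology

This section recalls the procedure of Berrett and Yu (2021).

**The privacy mechanism.** Let $A_1,\dots,A_N$ be cubes of side $h$ that partition a bounded set $\mathcal X\subset\mathbb R^d$. For a truncation level $M>0$, put $[y]=\min\{M,\max(y,-M)\}$. Individual $i$ releases

$$W_{i,j}=\mathbf 1_{\{X_i\in A_j\}}+\frac4\alpha\,\xi_{i,j},\qquad Z_{i,j}=[Y_i]\,\mathbf 1_{\{X_i\in A_j\}}+\frac{4M}\alpha\,\zeta_{i,j},\qquad j=1,\dots,N.$$

The variables $\xi_{i,j},\zeta_{i,j}$ have the standard Laplace density $e^{-|z|}/2$, and are independent of each other and of the raw data. This channel is $\alpha$-LDP (Berrett et al., 2021, Proposition 1), although the proof does not use that fact.

**The change point detection method.** Write $s{:}t$ for the block $\{s,\dots,t\}$ and $\|\cdot\|_\infty$ for the supremum norm on $\mathcal X$.

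**Definition 1.** For $1\le s<t$, set $n_{s,t}=s(t-s)/t$ and

$$\widehat D_{s,t}=\sqrt{n_{s,t}}\,\big\|\widehat m_{1:s}-\widehat m_{(s+1):t}\big\|_\infty,$$

with the estimators of Definition 2. Given thresholds $b_{s,t}$, the alarm time is

$$\widehat t=\inf\{t\ge2:\ \widehat D_{s,t}>b_{s,t}\text{ for some }1\le s<t\}.$$

**Definition 2.** For a block $I$, let $\widehat\mu_{I,j}$ and $\widehat\nu_{I,j}$ be the averages over $i\in I$ of $W_{i,j}$ and $Z_{i,j}$. For $x\in A_j$, set

$$\widehat m_I(x)=\begin{cases}\widehat\nu_{I,j}/\widehat\mu_{I,j},&\text{if }\widehat\mu_{I,j}\ge\log(|I|+1)/|I|,\\0,&\text{otherwise.}\end{cases}$$

## 3 Theory

Section 3.1 lists the assumptions. Section 3.2 states the theorem and compares it with the printed version.

### 3.1 Assumptions

**Assumption 1 (Setup).** The pairs $(X_i,Y_i)\in\mathcal X\times\mathbb R$ are independent. Each $X_i$ has law $\mu$, and $\mu(A_j)\ge c_{\min}h^d$ for all $j$. Each $m_i$ is $C_{\rm Lip}$-Lipschitz on $\mathcal X$ and satisfies $\|m_i\|_\infty\le M_0$. For all $i$, $x$ and $\lambda\in\mathbb R$,

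$$\mathbb E\big(e^{\lambda\{Y_i-m_i(x)\}}\mid X_i=x\big)\le e^{\lambda^2\sigma^2/2}.$$

Here $\sigma,M_0>0$, and $c_{\min},C_{\rm Lip}>0$ are regarded as absolute constants.

**Assumption 2 (No change point).** All the functions $m_i$ coincide.

**Assumption 3 (One change point).** For some integer $\Delta\ge1$, we have $m_i=m_\Delta$ for $i\le\Delta$ and $m_i=m_{\Delta+1}$ for $i>\Delta$, with $\kappa=\|m_\Delta-m_{\Delta+1}\|_\infty>0$.

**Assumption 4 (Signal-to-noise ratio).** For the false alarm level $\gamma\in(0,1)$,

$$\frac{\kappa^2h^{2d}\alpha^2\Delta}{M^2}\ge C_{\rm SNR}\,\Lambda,\qquad\text{where }\Lambda=\max\Big\{1,\ \log\frac{\Delta}{c_{\min}h^{2d}\gamma}\Big\}.$$

Probabilities under Assumptions 2 and 3 are written $\mathbb P_\infty$ and $\mathbb P_\Delta$.

### 3.2 Online change point detection with privatised data

Put

$$p=c_{\min}h^d,\qquad L_t=\log\frac{72t^3}{\gamma p},\qquad \tau=2(M-M_0)e^{-(M-M_0)^2/(2\sigma^2)},\qquad B=\tau+C_{\rm Lip}\sqrt d\,h.$$

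Given constants $K,G>0$, call a pair $(s,t)$ *active* if $n_{s,t}\,p^2\alpha^2\ge GL_t$. The thresholds are

$$b_{s,t}=\begin{cases}2\sqrt{n_{s,t}}\,B+\dfrac{KM}{p\alpha}\sqrt{L_t},&\text{if }(s,t)\text{ is active},\\[4pt]\infty,&\text{otherwise.}\end{cases}\tag{1}$$

**Theorem 1.** *Suppose that Assumption 1 holds. Let $\gamma\in(0,1)$, use the thresholds (1) with any fixed $K\ge80$ and $G\ge400$, and let*

$$M\ge M_1=M_0+\sigma\sqrt{2\log(2+\sigma/h)+\log\log(2+\sigma/h)}.$$

*(i) Under Assumption 2, $\mathbb P_\infty(\widehat t<\infty)<\gamma$.*

*(ii) Under Assumption 3, $\mathbb P_\Delta(\widehat t\le\Delta)<\gamma$ for every $\Delta\ge1$.*

*(iii) Under Assumptions 3 and 4, if $h\le C\kappa$, then*

$$\mathbb P_\Delta(\Delta<\widehat t\le\Delta+\epsilon)\ge1-\gamma,\qquad\text{where }\epsilon=C_\varepsilon\frac{M^2\Lambda}{\kappa^2h^{2d}\alpha^2}.$$

*One may take*

$$C=\frac1{8(4+C_{\rm Lip}\sqrt d)},\qquad C_\varepsilon=\frac{16(4K^2+G)(10+3|\log c_{\min}|)}{c_{\min}^2},$$

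*and any $C_{\rm SNR}\ge C_\varepsilon$.*

The model, the mechanism, the statistic and the three conclusions are those of Berrett and Yu. The statement differs from theirs as follows.

- **Threshold constants.** They print $K=1$ and $G=64$, although the lemma on which they rely has $2^9$ in place of $1$. Theorem 1 covers $K=2^9$.

- **Noise scale.** Their Assumption 4 has $\max\{\sigma^2,M_0^2\}$ in place of $M^2$. The two versions agree up to the constant when $M$ is of order $\max\{\sigma,M_0\}$. In general the privacy noise grows with $M$, and the condition must reflect this.

- **Bandwidth constant.** They call $C$ absolute, but the last step of their proof also needs $\kappa/h$ to exceed a multiple of $C_{\rm Lip}\sqrt d$.

- **The logarithm.** Here it is taken to be at least $1$. Since $p\le1$, this matters only when $\Delta<e/c_{\min}$. Without the convention, $\Delta=h=c_{\min}=1$ and $\gamma\uparrow1$ would give $\epsilon<1$, making the event in (iii) empty.

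The next result shows that the first three changes are also forced. It plays no part in the proof of Theorem 1.

**Proposition 2.**

*(a) If $K^{-2}+G^{-1}>1/64$, then conclusion (i) fails for some model satisfying Assumptions 1 and 2, some $M\ge M_1$ and some $\gamma$. In particular, $K=1$ fails for every $G$, and $G=64$ fails for every $K$.*

*(b) Replace $M^2$ by $\max\{\sigma^2,M_0^2\}$ in Assumption 4. Whatever the positive constants $C$, $C_{\rm SNR}$ and $C_\varepsilon$, no stopping rule based on $\{(W_{i,j},Z_{i,j})\}$ satisfies both (i) and (iii) for all parameter values. This holds even if $M=M_1$.*

*(c) Conclusion (iii) fails if $C\ge1/(2C_{\rm Lip}\sqrt d)$.*

To prove Theorem 1, we find one event on which all the relevant averages $\widehat\mu_{I,j}$ and $\widehat\nu_{I,j}$ are near their means. On that event, the estimator from any block containing no change has error at most half of $b_{s,t}/\sqrt{n_{s,t}}$. All three conclusions then follow from the triangle inequality. The details are in Appendices A and B.

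## 4 Conclusions

The guarantees for the private CUSUM procedure need no non-private regression theory. The event in the proof has high probability whatever the distributions of the responses. Sub-Gaussianity and smoothness enter only through the bias $B$, so other tail or continuity conditions require only a replacement for Lemma 3.

The constants $80$ and $400$ were chosen to keep the arithmetic short, and Proposition 2(a) limits how far they can be lowered. The lower bounds and the non-private results of Berrett and Yu are separate theorems and are not treated here.

## A Proof of the main result

**Proof of Theorem 1.** Write $p_j=\mu(A_j)\ge p$. These masses sum to one, so $N\le1/p$ and $p\le1$. For a block $I$, define

$$\theta_{I,j}=\frac1{|I|}\sum_{i\in I}\mathbb E\big([Y_i]\mid X_i\in A_j\big)\in[-M,M].$$

Then $\mathbb E\widehat\mu_{I,j}=p_j$ and $\mathbb E\widehat\nu_{I,j}=p_j\theta_{I,j}$. For an active pair, put

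$$r_{s,t}=\frac{10}\alpha\sqrt{\frac{L_t}{n_{s,t}}},\qquad \beta_{s,t}=\frac{b_{s,t}}{\sqrt{n_{s,t}}}=2B+\frac{KM}{p\alpha}\sqrt{\frac{L_t}{n_{s,t}}}.$$

Since $G\ge400$ and $K\ge80$,

$$r_{s,t}\le p/2\qquad\text{and}\qquad B+4Mr_{s,t}/p\le\beta_{s,t}/2.\tag{2}$$

**Step 1: one event.** Let $\mathcal E$ be the event that

$$|\widehat\mu_{I,j}-p_j|\le r_{s,t}\qquad\text{and}\qquad|\widehat\nu_{I,j}-p_j\theta_{I,j}|\le Mr_{s,t}\tag{3}$$

for every active pair $(s,t)$, both blocks $I\in\{1{:}s,\ (s+1){:}t\}$ and every $j$.

Both blocks have length at least $n_{s,t}$. By Lemma 4, applied to $W_{i,j}$ and to $Z_{i,j}/M$, each inequality in (3) fails with probability at most $2e^{-L_t}$. For each $t$ there are at most $4t/p$ inequalities. Hence

$$\mathbb P(\mathcal E^c)\le\sum_{t\ge2}\frac{4t}{p}\cdot\frac{2\gamma p}{72t^3}=\frac\gamma9\sum_{t\ge2}\frac1{t^2}<\gamma.$$

The remaining steps are deterministic and take place on $\mathcal E$.

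**Step 2: the ratio.** Fix an active pair and one of its two blocks $I$. By (2), (3) and the definition of an active pair,

$$\widehat\mu_{I,j}\ge\frac p2\ge\frac{p^2\alpha^2}{G}\ge\frac{L_t}{n_{s,t}}\ge\frac{\log(|I|+1)}{|I|}.$$

The first case of Definition 2 therefore applies. For $x\in A_j$,

$$|\widehat m_I(x)-\theta_{I,j}|=\frac{\big|(\widehat\nu_{I,j}-p_j\theta_{I,j})-\theta_{I,j}(\widehat\mu_{I,j}-p_j)\big|}{\widehat\mu_{I,j}}\le\frac{4Mr_{s,t}}p.\tag{4}$$

Together with Lemma 3 and (2), this gives

$$\|\widehat m_I-m\|_\infty\le\beta_{s,t}/2\qquad\text{whenever }m_i=m\text{ for all }i\in I.\tag{5}$$

**Step 3: no false alarm.** Suppose that $m_1=\dots=m_t$. For an active pair $(s,t)$, applying (5) to both blocks gives $\widehat D_{s,t}\le b_{s,t}$. Every other pair has an infinite threshold. No alarm is raised at time $t$, which proves (i) and (ii).

**Step 4: detection.** Let $q=M^2L_{2\Delta}/(\kappa p\alpha)^2$. Since $\kappa\le2M_0\le2M$, we have $q\ge L_{2\Delta}/(4p^2\alpha^2)\ge1$. Moreover,

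$$L_{2\Delta}\le\log576+3\log\frac{\Delta}{\gamma p^2}\le(10+3|\log c_{\min}|)\,\Lambda.$$

The choice of $C_\varepsilon$ and Assumption 4 now give $16(4K^2+G)q\le\epsilon\le\Delta$. Take $t=\Delta+\lfloor\epsilon\rfloor$. Then $\Delta<t\le2\Delta$, so $L_t\le L_{2\Delta}$ and

$$n_{\Delta,t}\ge\lfloor\epsilon\rfloor/2\ge\epsilon/4\ge(16K^2+4G)\,q.$$

As $n_{\Delta,t}\ge4Gq$, the pair $(\Delta,t)$ is active. As $n_{\Delta,t}>16K^2q$, the second term of $\beta_{\Delta,t}$ is less than $\kappa/4$. By Lemma 3 and $h\le C\kappa$, the first term satisfies $2B\le2(4+C_{\rm Lip}\sqrt d)h\le\kappa/4$. Thus $\beta_{\Delta,t}<\kappa/2$, and (5) yields

$$\big\|\widehat m_{1:\Delta}-\widehat m_{(\Delta+1):t}\big\|_\infty\ge\kappa-\beta_{\Delta,t}>\beta_{\Delta,t}.$$

Hence $\widehat t\le t\le\Delta+\epsilon$. Step 3 gives $\widehat t>\Delta$ on the same event, which proves (iii). $\square$

## B Auxiliary lemmas

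### B.1 Population quantities

**Lemma 3.** *Suppose that Assumption 1 holds and $M\ge M_1$. Then $\tau\le4h$, and for all $i$, $j$ and $x\in\mathcal X\cap A_j$,*

$$\big|\mathbb E([Y_i]\mid X_i\in A_j)-m_i(x)\big|\le B.$$

**Proof.** Put $u=M-M_0$, $\ell=\log(2+\sigma/h)$ and $u_1=\sigma\sqrt{2\ell+\log\ell}$. Since $2\log2+\log\log2>1$, we have $u\ge u_1\ge\sigma$. The function $v\mapsto ve^{-v^2/(2\sigma^2)}$ decreases on $[\sigma,\infty)$, and $u_1\le2\sigma\sqrt\ell$. Therefore

$$\tau\le2u_1e^{-u_1^2/(2\sigma^2)}=\frac{2u_1}{(2+\sigma/h)\sqrt\ell}\le4h.$$

Next let $\eta=Y_i-m_i(X_i)$ and $\lambda=u/\sigma^2$. We have $|Y_i-[Y_i]|\le(|\eta|-u)_+\le\lambda^{-1}e^{\lambda(|\eta|-u)}$, so the sub-Gaussian assumption gives

$$\mathbb E\big(|Y_i-[Y_i]|\ \big|\ X_i\big)\le\frac{2\sigma^2}{u}e^{-u^2/(2\sigma^2)}\le\tau.$$

Finally, $|m_i(X_i)-m_i(x)|\le C_{\rm Lip}\sqrt d\,h$ when $X_i\in A_j$. Add the last two bounds and average over $X_i\in A_j$. $\square$

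### B.2 Sample terms

**Lemma 4.** *Let $U_1,\dots,U_n,\xi_1,\dots,\xi_n$ be independent, with $|U_i|\le1$ and $\xi_i$ standard Laplace. Put $V_i=U_i+4\xi_i/\alpha$. For $0<r\le1$,*

$$\mathbb P\Big(\Big|\frac1n\sum_{i=1}^n(V_i-\mathbb EV_i)\Big|>r\Big)\le2e^{-n\alpha^2r^2/100}.$$

**Proof.** Hoeffding's (1963) lemma gives $\mathbb Ee^{\lambda(U_i-\mathbb EU_i)}\le e^{\lambda^2/2}$ for all real $\lambda$. Direct integration gives $\mathbb Ee^{v\xi_i}=(1-v^2)^{-1}\le e^{4v^2/3}$ for $|v|\le1/2$. Since $\alpha\le1$, it follows that for $|\lambda|\le\alpha/8$,

$$\log\mathbb Ee^{\lambda(V_i-\mathbb EV_i)}\le\frac{\lambda^2}2+\frac{64\lambda^2}{3\alpha^2}\le\frac{25\lambda^2}{\alpha^2}.$$

By Markov's inequality, each tail has probability at most $\exp\{-n\lambda r+25n\lambda^2/\alpha^2\}$ for $0<\lambda\le\alpha/8$. Take $\lambda=\alpha^2r/50$. $\square$

## C Proof of Proposition 2

In all three parts, let $X_i$ be uniform on $\mathcal X=[0,1]^d$ and take $h=c_{\min}=\alpha=1$. There is one cell, whose index is dropped, and $p=1$. In (a) and (b), also take $d=C_{\rm Lip}=1$.

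**Part (a).** We use the lower bound in Cramér's theorem (Dembo and Zeitouni, 1998, Theorem 2.2.3). If $\bar V_s$ is the mean of $s$ i.i.d. real variables with log moment generating function $\psi$, and $J$ is an open interval containing $x$, then

$$\liminf_{s\to\infty}s^{-1}\log\mathbb P(\bar V_s\in J)\ge-\sup_\lambda\{\lambda x-\psi(\lambda)\}.$$

For four times a standard Laplace variable, $\psi(\lambda)\ge16\lambda^2$, so the supremum is at most $x^2/64$.

Let $Y_i=0$ and $\sigma=M_0=1$. Then $(W_i,Z_i/M)=(1,0)+4(\xi_i,\zeta_i)$, and $B\le5$ whenever $M\ge M_1$. Put $a=K/\sqrt G$. The squared distance from $(1,0)$ to the open cone $\{(w,z):z>aw>0\}$ is $K^2/(G+K^2)$. By hypothesis this is less than $64/G$, so the cone contains a point $(w_0,z_0)$ with

$$\rho:=\{(w_0-1)^2+z_0^2\}/64<1/G.$$

Choose $\delta>0$ and an open rectangle $O$ around this point on which $w>\delta$ and $z/w>a+2\delta$. Fix $M=\max\{M_1,10/\delta\}$.

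For large $s$, take $t=s^2$ and $\gamma=72s^6e^{-(s-1)/G}<1$. Then $n_{s,t}=s-1=GL_t$, so $(s,t)$ is active and

$$b_{s,t}/\sqrt{n_{s,t}}=2B+aM\le(a+\delta)M.$$

By Cramér's bound for the two independent coordinates, $(\widehat\mu_{1:s},\widehat\nu_{1:s}/M)\in O$ with probability at least $e^{-\rho s-o(s)}$. On this event, $\widehat m_{1:s}>(a+2\delta)M$ once $s$ is large. Independently, $|\widehat m_{(s+1):t}|\le\delta M$ with probability tending to one, by the law of large numbers. The two events together force an alarm by time $t$. Hence $\mathbb P_\infty(\widehat t<\infty)\ge e^{-\rho s-o(s)}>\gamma$ for large $s$.

**Part (b).** Take $\kappa=M_0=\sigma$ and $M=M_1$. Since $M_1/\sigma\to\infty$ as $\sigma\to\infty$, we may fix $\sigma$ so that $C\kappa\ge1$ and $M^2/\sigma^2\ge C_{\rm SNR}$. For large $\Delta$, let $\gamma=\Delta e^{-\Delta/C_{\rm SNR}}$. The modified Assumption 4 then holds with equality.

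Under $\mathbb P_\infty$, let every $Y_i$ be $0$. Under $\mathbb P_\Delta$, let $Y_i=\kappa$ for $i\le\Delta$ and $Y_i=0$ afterwards. The laws of the privatised streams differ only in that the first $\Delta$ Laplace variables $Z_i/(4M)$ are shifted by $v=\sigma/(4M)\le1/4$.

Under $\mathbb P_\infty$, the likelihood ratio is therefore a product of $\Delta$ independent factors, each with mean one and values in $[e^{-v},e^v]$. Each factor has second moment at most $1+(e^v-1)^2\le e^{4v^2}$. If a stopping rule $T$ satisfies (i), the Cauchy–Schwarz inequality gives

$$\mathbb P_\Delta(T<\infty)^2\le\gamma e^{4v^2\Delta}\le\Delta e^{-3\Delta/(4C_{\rm SNR})}.$$

As $\Delta\to\infty$, this bound tends to zero while $1-\gamma\to1$. So (iii) fails.

**Part (c).** Take $\kappa=M_0=1/C$, $\sigma=1$, $M=M_1$ and $\gamma=1/2$, with $\Delta$ large enough for Assumption 4. Let $Y_i=0$ for $i\le\Delta$ and $Y_i=\kappa$ afterwards. Every $\theta_I$ lies in $[0,\kappa]$, and $\kappa\le2C_{\rm Lip}\sqrt d\le2B$. On $\mathcal E$, inequalities (4) and (2) give, for every active pair,

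$$\big\|\widehat m_{1:s}-\widehat m_{(s+1):t}\big\|_\infty\le\kappa+8Mr_{s,t}/p\le\beta_{s,t}.$$

Thus $\mathbb P_\Delta(\widehat t<\infty)<1/2$, and (iii) fails. $\square$
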